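# The Ruelle and Kac–Gutzwiller operators of the Kac–Baker model: a short proof of their spectral equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract**: Hilgert and Mayer proved that the Ruelle operator and the Kac–Gutzwiller operators of the Kac–Baker spin chain have the same spectrum, and they related the eigenfunctions by explicit integral formulas. We derive their theorem from three elementary identities for Gaussian functions. The proof needs no Hermite functions, Mehler expansion, creation operators or traces, and it also applies at complex inverse temperature $\beta$. As a supplement we obtain their large-$|\beta|$ asymptotics of the eigenvalues for all decay rates $0<\lambda_l<1$, without the restriction $\lambda_l<\frac12$.

## 1 Introduction

Transfer operators turn the thermodynamics of a one-dimensional spin system into a spectral problem. For the Kac–Baker model, an Ising chain whose pair interaction is a finite sum $\sum_l J_l\lambda_l^{|i-j|}$ (see [Ka59], [Ba61]), there are two classical choices. One is Ruelle's operator $\mathcal L_\beta$ (see [Ru68]), realized by Mayer on holomorphic functions (see [Ma80]). The other is Kac's integral operator $\mathcal G_\beta$, adapted to periodic boundary conditions by Gutzwiller (see [Gu82]). The Fredholm determinants of either operator yield the dynamical zeta function of the model.

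For a single exponential, Moritz used these determinants to show that the two spectra agree (see [Mo89], as reported in [HiMa01]). Hilgert and Mayer discovered that the Segal–Bargmann transform connects the operators themselves, and hence their eigenfunctions. They treated one exponential in [HiMa01] and the general case in [HiMa02, Theorem 5.12], which is the theorem we reprove. The Fock space approach was later extended to larger classes of interactions (see [Ri06], [HiRi08]). As I recall it, [Ri06] also obtains Kac-type operators from a general calculus of Gaussian kernels; I have not been able to consult that part of the thesis.

The proof in [HiMa02, §§4–5] diagonalizes the Gaussian part of Kac's kernel by Mehler's formula. It then computes the action of exponentials on Hermite functions, using commutation relations and a binomial identity. The result is an unbounded operator on Fock space, which is composed with a dilation and extended from the polynomials.

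We instead apply the transposed Kac operator to the *integral kernel* of the Segal–Bargmann transform. This takes one Gaussian integral. It gives the intertwining relation pointwise and for every square integrable function, so no question of domains or extensions arises. We also avoid the inequality $\cosh\ge1$ used in [HiMa02, Proposition 5.11], which is not available for $\beta<0$.

The choice of the transform is due to Hilgert and Mayer, and the individual ingredients below are classical. The functions $e_w$ of Section 3 are Bargmann's kernel (see [Bg61]). Their behaviour under the Ornstein–Uhlenbeck kernel, and the proof of unitarity by comparing scalar products, are standard in Gaussian analysis (see [Ja97]). The role of that kernel in the model goes back to Kac. The computation closest to ours is Gutzwiller's generating function for the matrix elements of the Kac operator, which reappears in [HiMa02, §7] with a view to numerical work. Our point is that a computation of this kind already proves the theorem.

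The paper is arranged as follows. Section 2 defines the operators and compares the two versions of the Kac–Gutzwiller operator. Section 3 proves the theorem and deduces the reality of the spectrum. The last two sections are supplements. Section 4 treats Mayer's Banach space and the degenerate value $\beta=0$, and Section 5 treats $\beta\to\pm\infty$. No result of [HiMa01] or [HiMa02] is used in the proofs.

## 2 The Ruelle and Kac–Gutzwiller operators

For $v,w\in\mathbb C^m$ write $v\cdot w=\sum_l v_lw_l$, $w^2=w\cdot w$ and $|w|^2=w\cdot\bar w$. Put $L^2=L^2(\mathbb R^m,d\xi)$. Scalar products are linear in the first argument.

Fix $J=(J_1,\dots,J_m)$ with $J_l>0$, and $\lambda=(\lambda_1,\dots,\lambda_m)$ with $\lambda_l=e^{-\gamma_l}\in\,]0,1[$. For $\beta\in\mathbb C$ choose a square root $\sqrt\beta$ and set
$$
\Lambda=\operatorname{diag}(\lambda_l),\qquad \theta=\max_l\lambda_l,\qquad r_l=\sqrt\beta\sqrt{J_l},\qquad R=\operatorname{diag}(r_l).
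$$

The *Ruelle operator* is
$$
\mathcal L_\beta F(z)=e^{\beta J\cdot z}F(\Lambda z+\lambda)+e^{-\beta J\cdot z}F(\Lambda z-\lambda).
$$
For $\beta\ne0$ we consider it on the space $\mathcal F_\beta$ of entire functions on $\mathbb C^m$ with
$$
\|F\|^2=\pi^{-m}|\det R|^2\int_{\mathbb C^m}|F(z)|^2e^{-|Rz|^2}\,dz<\infty ,
$$
where $dz$ is Lebesgue measure. Up to a constant factor in the norm, this is the space $\mathcal F_m^{\underline\alpha_0^{-1}}$ of [HiMa02]. That $\mathcal L_\beta$ is a bounded operator on $\mathcal F_\beta$ will come out of the proof.

Next consider the symmetric kernel
$$
K(\xi,\eta)=\prod_{l=1}^m\frac1{\sqrt{4\pi\lambda_l\sinh\gamma_l}}
\exp\left(-\frac{\xi_l^2+\eta_l^2}{4}\tanh\frac{\gamma_l}2-\frac{(\xi_l-\eta_l)^2}{4\sinh\gamma_l}\right).\tag{1}
$$
Put $\kappa=2e^{-r^2/2}$ and $c(\xi)=\cosh(r\cdot\xi)$. Let $s$ be a measurable function with $s^2=c$. For $\beta\ge0$ we take the positive root, and otherwise any choice will do. We write $s^jKs^k$ for the integral operator with kernel $s(\xi)^jK(\xi,\eta)s(\eta)^k$. The *Kac–Gutzwiller operator* and the *modified Kac–Gutzwiller operator* are
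$$
\mathcal G_\beta=\kappa\, sKs,\qquad\widetilde{\mathcal G}_\beta=\kappa\, s^2K .
$$
These are the operators of [HiMa02], whose kernel $\widetilde{\mathcal K}$ equals $2(\det\Lambda)^{1/2}K$.

For suitable $C,\delta>0$ we have
$$
0<K(\xi,\eta)\le Ce^{-\delta(\xi^2+\eta^2)},\qquad |s(\xi)|^2\le e^{|r||\xi|}.\tag{2}
$$
Hence all the operators $s^jKs^k$ with $j,k\ge0$ are Hilbert–Schmidt on $L^2$, and in particular compact.

**Proposition 2.1** *For $\rho\ne0$ and $n\ge1$, the map $f\mapsto sf$ is a bijection from $\ker(\mathcal G_\beta-\rho)^n$ onto $\ker(\widetilde{\mathcal G}_\beta-\rho)^n$.*

*Proof.* Let $H=\{f\in L^2: sf\in L^2\}$. Since $c$ is real analytic and $c(0)=1$, we have $s\ne0$ almost everywhere. So multiplication by $s$ is a bijection $H\to sH$.

The range of $\mathcal G_\beta$ lies in $H$, because $sKs$ and $s^2Ks$ are bounded. The range of $\widetilde{\mathcal G}_\beta$ lies in $sH$, because $sK$ and $s^2K$ are bounded. Moreover $\widetilde{\mathcal G}_\beta(sf)=s\,\mathcal G_\beta f$ for $f\in H$. Thus $s$ conjugates $\mathcal G_\beta|_H$ to $\widetilde{\mathcal G}_\beta|_{sH}$. This proves the claim, since for $\rho\neq0$ the space $\ker(T-\rho)^n$ is contained in the range of $T$ for any operator $T$. ∎

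## 3 Gaussian functions and the Segal–Bargmann transform

For $w\in\mathbb C^m$ define $e_w\in L^2$ by
$$
e_w(\xi)=(2\pi)^{-m/4}\exp\left(w\cdot\xi-\tfrac14\xi^2-\tfrac12w^2\right).
$$
Note that $\overline{e_w}=e_{\bar w}$.

**Lemma 3.1** *For all $v,w\in\mathbb C^m$:*

(i) $\int_{\mathbb R^m} e_ve_w\,d\xi=e^{v\cdot w}$,

(ii) $Ke_w=e_{\Lambda w}$,

(iii) $\kappa c\,e_w=e^{r\cdot w}e_{w+r}+e^{-r\cdot w}e_{w-r}$.

*Proof.* In (i) and (ii) everything is a product over the coordinates, so we may take $m=1$. We use the Gaussian integral
$$
\frac1{\sqrt{2\pi q}}\int_{\mathbb R}e^{u\eta}\,e^{-(\eta-p)^2/(2q)}\,d\eta=e^{up+qu^2/2}\qquad(u\in\mathbb C,\ p\in\mathbb R,\ q>0).\tag{3}
$$
Taking $u=v+w$, $p=0$ and $q=1$ gives (i).

For (ii), insert $\tanh\frac\gamma2=\frac{1-\lambda}{1+\lambda}$ and $\sinh\gamma=\frac{1-\lambda^2}{2\lambda}$ into (1). With $q=1-\lambda^2$ this gives
$$
K(\xi,\eta)=\frac1{\sqrt{2\pi q}}\exp\left(\frac{\eta^2-\xi^2}4-\frac{(\eta-\lambda\xi)^2}{2q}\right),
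$$
since this exponent and the one in (1) both equal $\big(4\lambda\xi\eta-(1+\lambda^2)(\xi^2+\eta^2)\big)/(4q)$. The term $\eta^2/4$ cancels against the corresponding term of $e_w(\eta)$, and (3) with $p=\lambda\xi$ yields
$$
Ke_w(\xi)=(2\pi)^{-1/4}e^{-\xi^2/4-w^2/2}\,e^{\lambda w\xi+(1-\lambda^2)w^2/2}=e_{\lambda w}(\xi).
$$

Finally, comparing exponents shows that $e^{-r^2/2}e^{\pm r\cdot\xi}e_w(\xi)=e^{\pm r\cdot w}e_{w\pm r}(\xi)$. The sum of these two identities is (iii). ∎

Let $\mathcal F$ be the Fock space of entire functions that are square integrable for $d\mu(w)=\pi^{-m}e^{-|w|^2}dw$. Integration in polar coordinates gives $\|\sum_\alpha a_\alpha w^\alpha\|^2=\sum_\alpha\alpha!\,|a_\alpha|^2$ (see [Fo89, §1.6]). So $\mathcal F$ is a Hilbert space with the monomials as an orthogonal basis, and the functions $k_v(w)=e^{w\cdot\bar v}$ satisfy
$$
\Phi(v)=\langle\Phi,k_v\rangle,\qquad|\Phi(v)|\le\|\Phi\|\,e^{|v|^2/2}\qquad(\Phi\in\mathcal F).\tag{4}
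$$
The *Segal–Bargmann transform* of $g\in L^2$ is
$$
Bg(w)=\int_{\mathbb R^m} g\,e_w\,d\xi .
$$
The next statement is Bargmann's. We include its proof, which follows quickly from Lemma 3.1(i).

**Proposition 3.2** *The map $B:L^2\to\mathcal F$ is unitary. If $\Phi\in\mathcal F$ and $\int|\Phi(w)|e^{-|w|^2/2}dw<\infty$, then for almost every $\xi$*
$$
B^{-1}\Phi(\xi)=\int_{\mathbb C^m}\Phi(w)\,e_{\bar w}(\xi)\,d\mu(w).\tag{5}
$$

*Proof.* The $k_v$ span a dense subspace of $\mathcal F$ by (4). The $e_v$ span a dense subspace of $L^2$: if $g\perp e_{it}$ for all $t\in\mathbb R^m$, then the integrable function $ge^{-\xi^2/4}$ has Fourier transform zero. By Lemma 3.1(i),
$$
\langle e_{\bar v},e_{\bar w}\rangle=e^{w\cdot\bar v}=\langle k_v,k_w\rangle .
$$
Hence $e_{\bar v}\mapsto k_v$ extends to a unitary map $T$, and $Tg(w)=\langle Tg,k_w\rangle=\langle g,e_{\bar w}\rangle=Bg(w)$.

For (5), write $\langle B^{-1}\Phi,h\rangle=\langle\Phi,Bh\rangle$ for $h\in L^2$ and interchange the two integrations on the right. The hypothesis on $\Phi$ permits this, since $\int|e_{\bar w}h|\,d\xi\le e^{|w|^2/2}\|h\|$. ∎

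We can now prove the theorem of Hilgert and Mayer.

**Theorem 3.3** *Let $\beta\in\mathbb C\setminus\{0\}$.*

(i) *The map $Ug(z)=Bg(Rz)$ is unitary from $L^2$ onto $\mathcal F_\beta$, and $\mathcal L_\beta=U\widetilde{\mathcal G}_\beta U^{-1}$.*

(ii) *The operator $\mathcal L_\beta$ on $\mathcal F_\beta$ and the operators $\widetilde{\mathcal G}_\beta$, $\mathcal G_\beta$ on $L^2$ are compact and have the same spectrum. Their nonzero eigenvalues have the same geometric and algebraic multiplicities.*

(iii) *For each eigenvalue $\rho\ne0$, the eigenfunctions $f$ of $\mathcal G_\beta$ and $F$ of $\mathcal L_\beta$ correspond under the mutually inverse formulas*
$$
F(z)=(8\pi)^{\frac m4}\int_{\mathbb R^m}s(2\sqrt\pi x)\,f(2\sqrt\pi x)\,
\exp\Big(2\sqrt\pi\,x\cdot Rz-\pi x^2-\frac\beta2\sum_{l=1}^mJ_lz_l^2\Big)\,dx,
$$
$$
f(\xi)=\frac{(2\pi)^{-\frac m4}}{s(\xi)}\int_{\mathbb C^m}F(\sqrt\pi R^{-1}z)\,
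\exp\Big(\sqrt\pi\,\xi\cdot\bar z-\frac14\xi^2-\frac\pi2\bar z^2-\pi|z|^2\Big)\,dz .
$$
*Both integrals converge absolutely, and the second identity holds almost everywhere.*

*Proof.* (i) The map $U$ is unitary by Proposition 3.2 and the substitution $w=Rz$. Let $g\in L^2$. By (2) we may use Fubini's theorem. The symmetry of $K$ and Lemma 3.1(iii), (ii) then give
$$
B\widetilde{\mathcal G}_\beta g(w)=\int g\;K(\kappa c\,e_w)\,d\eta
=\sum_\pm e^{\pm r\cdot w}\int g\;e_{\Lambda(w\pm r)}\,d\eta
=\sum_\pm e^{\pm r\cdot w}\,Bg\big(\Lambda(w\pm r)\big).\tag{6}
$$
For $w=Rz$ we have $r\cdot w=\beta J\cdot z$ and $\Lambda(w\pm r)=R(\Lambda z\pm\lambda)$. So (6) reads $U\widetilde{\mathcal G}_\beta g=\mathcal L_\beta Ug$.

(ii) All three operators are compact by (2) and (i). The spaces are infinite dimensional, so each spectrum consists of $0$ and the nonzero eigenvalues. These agree, with multiplicities, by (i) and Proposition 2.1.

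(iii) By (i) and Proposition 2.1, the map $f\mapsto F=U(sf)$ is a bijection of the eigenspaces. The substitution $\xi=2\sqrt\pi x$ in the integral defining $U(sf)$ gives the first formula.

Put $\Phi=B(sf)=F\circ R^{-1}$. By (6) we have $\rho\Phi(w)=\sum_\pm e^{\pm r\cdot w}\Phi(\Lambda(w\pm r))$. Applying (4) to the right-hand side gives
$$
|\Phi(w)|\le\frac{2\|\Phi\|}{|\rho|}\exp\Big(|r||w|+\frac{\theta^2}2(|w|+|r|)^2\Big).
$$
Since $\theta<1$, formula (5) applies to $sf=B^{-1}\Phi$, and its integral converges absolutely for every $\xi$. The substitution $w=\sqrt\pi z$ gives the second formula. ∎

The reality of the spectrum, which is [HiMa02, Proposition 5.13], follows in a few lines.

**Proposition 3.4** *The common spectrum is real for real $\beta$ and nonnegative for $\beta>0$.*

*Proof.* By Lemma 3.1(ii) and the symmetry of $K$,
$$
BKg(w)=Bg(\Lambda w).\tag{7}
$$
So $BKB^{-1}$ is diagonal in the monomial basis, with entries $\lambda^\alpha>0$, $\alpha\in\mathbb N_0^m$. In particular $\langle g,Kg\rangle>0$ for $g\ne0$. If $\widetilde{\mathcal G}_\beta g=\rho g$, then
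$$
\rho\,\langle g,Kg\rangle=\kappa\int c\,|Kg|^2\,d\xi .
$$
For real $\beta$ we have $\kappa>0$ and $c$ is real. For $\beta>0$ the function $c$ is positive. ∎

## 4 The Ruelle operator on a polydisc

At $\beta=0$ the Gaussian weight defining $\mathcal F_\beta$ degenerates and $R^{-1}$ does not exist. The equality of spectra still holds on the space that is used for the zeta function.

Let $D=\{z:|z_l|<d_l\text{ for all }l\}$ with $d_l>\lambda_l/(1-\lambda_l)$. Let $\mathcal B(D)$ be the Banach space of functions holomorphic on $D$ and continuous on $\overline D$. The maps $z\mapsto\Lambda z\pm\lambda$ send $\overline D$ into $D$, so $\mathcal L_\beta$ is compact on $\mathcal B(D)$ by Montel's theorem. The growth argument in the next proof is indicated in [HiMa02, §5].

**Proposition 4.1** *For every $\beta\in\mathbb C$, including $\beta=0$, the operator $\mathcal L_\beta$ on $\mathcal B(D)$ has the same spectrum as $\mathcal G_\beta$ and $\widetilde{\mathcal G}_\beta$. The algebraic multiplicities of the nonzero eigenvalues agree.*

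*Proof.* Let $\mathbf F$ be a column vector whose entries form a basis of the generalized eigenspace in $\mathcal B(D)$ of some $\rho\ne0$. Then $\mathbf F=A\,\mathcal L_\beta\mathbf F$ for a constant matrix $A$.

Put $D_t=\{z:|z_l|<\frac{\lambda_l}{1-\lambda_l}+t\text{ for all }l\}$. The maps $z\mapsto\Lambda z\pm\lambda$ send $D_t$ into $D_{\theta t}$, and $D_t\subset D$ for small $t>0$. So the equation for $\mathbf F$ extends it, step by step, to an entire function. It also shows that $M(t)=\sup_{D_t}|\mathbf F|$ satisfies
$$
M(t)\le Ce^{C|\beta|t}M(\theta t)\qquad(t\ge1).
$$
Iterating until $\theta^kt\le1$ takes $O(1+\log t)$ steps and gives $M(t)\le C't^{C'}e^{C'|\beta|t}$ for $t\geq1$.

If $\beta\ne0$, the entries of $\mathbf F$ therefore lie in $\mathcal F_\beta$. Since restriction embeds $\mathcal F_\beta$ in $\mathcal B(D)$, the generalized eigenspaces in the two spaces coincide, and Theorem 3.3 applies.

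If $\beta=0$, the entries are polynomials by Liouville's theorem. Now $\mathcal L_0z^\alpha$ equals $2\lambda^\alpha z^\alpha$ plus terms of lower degree. So the nonzero eigenvalues, listed with multiplicity, are $2\lambda^\alpha$, $\alpha\in\mathbb N_0^m$. By (7) these are also the eigenvalues of $\mathcal G_0=\widetilde{\mathcal G}_0=2K$. ∎

## 5 The eigenvalues for large $|\beta|$

The operator $\mathcal L_\beta$ commutes with $PF(z)=F(-z)$. Its eigenvalues *of parity* $\varepsilon=\pm1$ are those of its restriction to $\{F:PF=\varepsilon F\}$. For real $\beta\ne0$ put
$$
\tau=\operatorname{sgn}\beta,\qquad E(\beta)=|\beta|\sum_{l=1}^m\frac{J_l\lambda_l}{1-\tau\lambda_l}.
$$
When all $\lambda_l<\frac12$, the following is [HiMa02, Theorem 6.2], with the exponent for $\beta\to-\infty$ that is derived in the proof given there.

**Theorem 5.1** *Let $\lambda\in\,]0,1[^m$ and $\varepsilon=\pm1$, and let $\delta>0$ differ from all the $\lambda^\alpha$. For real $\beta$ with $|\beta|$ large, consider the eigenvalues of $\mathcal L_\beta$ of parity $\varepsilon$ and modulus greater than $\delta e^{E(\beta)}$, counted with algebraic multiplicity. They can be labelled $\rho_\alpha(\beta)$ by the $\alpha\in\mathbb N_0^m$ with $\lambda^\alpha>\delta$, in such a way that*
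$$
\lim_{\beta\to+\infty}e^{-E(\beta)}\rho_\alpha(\beta)=\lambda^\alpha,\qquad
\lim_{\beta\to-\infty}e^{-E(\beta)}\rho_\alpha(\beta)=\varepsilon(-1)^{|\alpha|}\lambda^\alpha ,
$$
*where $|\alpha|=\alpha_1+\dots+\alpha_m$.*

*Proof.* We use two standard facts, in which eigenvalues are counted with algebraic multiplicity.

(a) For bounded operators $T_1,T_2$, the products $T_1T_2$ and $T_2T_1$ have the same nonzero eigenvalues.

(b) If compact operators converge in norm and the limit has no eigenvalue of modulus $\delta>0$, then their eigenvalues of modulus greater than $\delta$ converge to those of the limit (see [Kt66, Chap. IV, §3]).

We work in $\mathcal F$, with the variable $w=Rz$. Define
$$
\Gamma\Phi(w)=\Phi(\Lambda^{1/2}w),\qquad
X\Phi(w)=e^{r\cdot w}\Phi\big(\Lambda^{1/2}(w+r)\big),\qquad
V_a\Phi(w)=e^{\bar a\cdot w-|a|^2/2}\Phi(w-a).
$$
The diagonal operator $\Gamma$ is compact and commutes with $P$, and $X$ is bounded by (4). The Weyl operators $V_a$, $a\in\mathbb C^m$, are unitary and satisfy $V_{-a}=V_a^{-1}$, $V_a^2=V_{2a}$ and $PV_a=V_{-a}P$.

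On functions of parity $\varepsilon$ the Ruelle operator agrees with $(1+\varepsilon P)X\Gamma$. The range of the latter operator consists of such functions. Its nonzero eigenvalues on $\mathcal F$ are therefore exactly the nonzero eigenvalues of $\mathcal L_\beta$ of parity $\varepsilon$.

Put $b=\Lambda^{1/2}r$ and $a=(1-\tau\Lambda)^{-1}b$. Then $\bar a=\tau a$ and $\bar a\cdot b=E(\beta)$, and the definitions give
$$
V_{\tau a}\Gamma^2V_{-a}\Phi(w)=e^{b\cdot w-\bar a\cdot b}\,\Phi(\Lambda w+b)=e^{-E(\beta)}\,\Gamma X\Phi(w).
$$
By (a), the operator $e^{-E(\beta)}(1+\varepsilon P)X\Gamma$ has the same nonzero eigenvalues as $(1+\varepsilon P)V_{\tau a}\Gamma^2V_{-a}$. By (a) again, these are the nonzero eigenvalues of
$$
S_\beta=\Gamma V_{-a}(1+\varepsilon P)V_{\tau a}\Gamma=
\begin{cases}\Gamma^2+\varepsilon\,\Gamma V_{-2a}\Gamma P,&\beta>0,\\[2pt]
\varepsilon P\Gamma^2+\Gamma V_{-2a}\Gamma,&\beta<0.\end{cases}
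$$

As $|u|\to\infty$ the unitary operators $V_u$ tend weakly to $0$, because
$$
\langle V_uk_v,k_w\rangle=\exp\big(\bar u\cdot w+(w-u)\cdot\bar v-\tfrac12|u|^2\big)\longrightarrow0 .
$$
Since $\Gamma$ is compact and $|a|\to\infty$ as $|\beta|\to\infty$, it follows that $\|\Gamma V_{-2a}\Gamma\|\to0$. Thus $S_\beta$ converges in norm to $\Gamma^2$ as $\beta\to+\infty$, and to $\varepsilon P\Gamma^2$ as $\beta\to-\infty$. These limits multiply $w^\alpha$ by $\lambda^\alpha$ and by $\varepsilon(-1)^{|\alpha|}\lambda^\alpha$ respectively, so (b) completes the proof. ∎
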